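\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\mbi}{\mathbf{i}}

\title{Memory loss for null recurrent chains and Young towers\\ with arbitrary return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

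\begin{document}

\maketitle

\begin{abstract}
We determine the time-averaged rate of memory loss, up to a factor of $\log n$, for every null recurrent renewal chain and every expanding Young tower. Nothing is assumed about the return time. The rate is an explicit expression in the distribution of the return time, and it cannot be recovered from the asymptotics of the tails. The logarithm is necessary: on every aperiodic tower with tails of order $n^{-\alpha}$, $\alpha\in(0,1)$, the worst-case rate for H\"older densities on the base is exactly $n^{-\alpha}\log n$. The main tool is a substitute for Wiener's lemma in renewal theory with infinite mean, which we prove using entropy.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $P$ be the transition operator of a Markov chain, acting on probability measures. The chain \emph{loses memory} if $\|P^n\mu-P^n\nu\|_{\TV}\to0$ for all initial distributions $\mu,\nu$. By Orey's theorem~\cite{Orey}, every irreducible, aperiodic and recurrent chain does so, and one would like to know how fast.

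For positive recurrent chains the speed is read off the tails of a return time, see~\cite{Lindvall}. The analytic approach goes back to Erd\H{o}s, Feller and Pollard~\cite{EFP}. It rests on Wiener's lemma, which applies because the tails are summable.

For null recurrent chains the first rates are due to Chevyrev and Korepanov~\cite{CK}. When the tails are $O(n^{-\alpha})$ with $\alpha\in(0,1)$, they show that a time shift is forgotten at rate $O(n^{-\alpha/3})$. They obtain sharp rates in two situations: for return times with decreasing failure rate, and for tails of order $n^{-\alpha}$ with regular increments.

In this paper we treat arbitrary return times, for Markov chains and for dynamical systems.

As in~\cite{CK}, the basic case is a renewal chain. Let $\tau\geq1$ be an integer random variable with $p_n=\P(\tau=n)$ and $z_n=\P(\tau>n)>0$. Let $X_n$ be the Markov chain on $\Z$ with transitions
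\begin{equation}\label{eq:chain}
x\mapsto x+1\quad\text{for }x<0\;,\qquad\quad
x\mapsto\begin{cases}0&\text{with probability }p_{x+1}/z_x\\ x+1&\text{otherwise}\end{cases}\quad\text{for }x\geq0\;.
\end{equation}
The return time to $0$ is distributed as $\tau$, and null recurrence means $\E\tau=\infty$. For $X_0\sim\mu$, let $\sigma=\inf\{k\geq0:X_k=0\}$. The negative states are there to allow any distribution of $\sigma$. For instance, $\mu=\delta_{-\ell}$ is a time shift by $\ell$. We study
\[
b(n)=\|P^n\mu-P^n\delta_0\|_{\TV}\;,\qquad\text{and write}\qquad
\bar b(n)=\frac1n\sum_{k=0}^{n-1}b(k)\;,\quad \bar z_n=\frac1n\sum_{k=0}^{n-1}z_k\;.
\]
The rates are expressed through the following maxima over complex $w$:
\begin{equation}\label{eq:LG}
\Lambda(n)=\max_{|w|=1-1/n}\frac{|\E(1-w^\sigma)|}{|\E(1-w^\tau)|}\;,
\qquad
\Gamma(n)=\max_{|w|=1-1/n}\frac{\E|1-w^\tau|}{|\E(1-w^\tau)|}\;.
\end{equation}
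We prove the following.

\begin{enumerate}[label=(\alph*)]
\item\label{pt:chain} For every $\tau$, every $\mu$ and every $n\geq2$, with absolute constants,
\begin{equation}\label{eq:main}
\begin{aligned}
\bar z_n\Lambda(n)&\lesssim\bar b(n)\lesssim\bar z_n\Lambda(n)\log n\;,\\
z_n\Lambda(n)&\lesssim b(n)\lesssim\bar z_n\Lambda(n)\log n\;.
\end{aligned}
\end{equation}
This identifies the exponent of memory loss of every null recurrent renewal chain. The upper bound extends to Harris chains. See Theorem~\ref{thm:main} and Corollaries~\ref{cor:exponent} and~\ref{cor:harris}.

\item\label{pt:tower} On every expanding Young tower with return time $\tau$, the worst-case time-averaged memory loss for H\"older densities on the base lies between constant multiples of $\bar z_n\Gamma(n)$ and $\bar z_n\Gamma(n)\log n$. The constants do not depend on $\tau$. So, up to the logarithm, the dynamics matters only through the distribution of a single return time. See Theorem~\ref{thm:tower}.

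\item\label{pt:log} The logarithm cannot be removed in~\ref{pt:chain} or~\ref{pt:tower}. On \emph{every} aperiodic tower with $z_n\asymp n^{-\alpha}$, $\alpha\in(0,1)$, the worst-case memory loss at time $n$ is of order exactly
\[
n^{-\alpha}\log n\;.
\]
For $\alpha>1$ the corresponding bound is $n^{-\alpha}$~\cite{Gou04,KL}. See Proposition~\ref{prop:log} and Theorem~\ref{thm:sharp}.
\end{enumerate}

\begin{rmk}
For the time shift $\mu=\delta_{-1}$, the rate in~\ref{pt:chain} has a simple form in terms of $Z(w)=\sum_{k\geq0}z_kw^k$:
\[
\bar z_n\Lambda(n)\asymp\frac1n\cdot\frac{\max_{|w|=1-1/n}|Z(w)|}{\min_{|w|=1-1/n}|Z(w)|}\;.
\]
The minimum detects approximate periodicity of $\tau$, which the asymptotics of the tails do not. In Section~\ref{sec:example} we give two aperiodic chains with $z_n/z_n'\to1$ and different exponents of memory loss.
\end{rmk}

\begin{rmk}
The results have three limitations. First, the bounds on $b(n)$ without averaging differ by the extra factor $\bar z_n/z_n$. This is bounded for regularly varying tails of index in $(-1,0)$, but not in general. Second, for very heavy tails such as $z_n\asymp1/\log n$, the logarithm makes the upper bounds empty. Third, the upper bounds pass to factors of renewal chains and towers, but the lower bounds need not.
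\end{rmk}

The proofs are elementary. We comment on each of them.
\begin{itemize}
\item[\ref{pt:chain}] follows from an inequality for power series, Theorem~\ref{thm:wiener}. For probability generating functions $\phi,\psi$, it says that the sum of the absolute values of the first $n$ coefficients of $(1-\psi)/(1-\phi)$ exceeds the maximum modulus on $|w|=1-1/n$ by a factor of at most $C\log n$. For a general polynomial of degree $n$ this factor can be of order $\sqrt n$.

We use the principle that a distribution whose entropy barely grows under convolution is almost invariant. It comes from random walks on groups~\cite{KV}, with quantitative forms in~\cite{EK,BDKY,Ozawa}. We apply it to the square root of the distribution, where the Fourier transform converts almost invariance under one random walk into almost invariance under another. All scales are charged to the same entropy, so only one logarithm is lost. (Entropy has also been used to save a logarithm in the localization bound for electrical flows of~\cite{SRS}; to our recollection this is due to Gurel-Gurevich, Nachmias and Sachdeva.)

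\item[\ref{pt:tower}] is reduced to the same inequality by a known regeneration construction~\cite{Zwe,Kor18,KKM}. We show that the generating function of the regeneration time stays as far from $1$ as that of $\tau$, uniformly on the unit disc. This is related to the eigenvalue expansions in~\cite{AD,Gou10}. The lower bound comes from an explicit test function.

\item[\ref{pt:log}] uses initial distributions that favour long excursions on some scales and avoid them on others.
\end{itemize}

The extension to dynamical systems with infinite invariant measure is the stated motivation of~\cite{CK}. For such systems, memory loss follows from exactness~\cite{Lin}, with no rate. Operator renewal theory~\cite{Sarig,Gou04,MT} describes the evolution of densities on sets of finite measure, and in the infinite measure case it assumes regular variation. The only rates in total variation that we have found in the literature are those of Korepanov and Wei~\cite{KW}. They treat Liverani--Saussol--Vaienti maps with $C^2$ densities, at parameters where a monotonicity condition has been verified by rigorous numerics. Their rates are sharp for these maps, and faster than the rates on the associated towers.

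\subsubsection*{Organization of the paper}

Section~\ref{sec:model} contains the results for the chain~\eqref{eq:chain}. Section~\ref{sec:general} contains those for Harris chains and Young towers, and the example. The main inequality is proved in Section~\ref{sec:entropy}, the bounds for towers in Section~\ref{sec:regen}, and the necessity of the logarithm in Section~\ref{sec:sharp}.

\section{Model chain}
\label{sec:model}

\subsection{Notation and preliminaries}

We write $X\lesssim Y$ if $X\leq CY$ with a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The total variation norm is normalised so that mutually singular probability measures are at distance $2$. We call $\tau$ \emph{aperiodic} if $\gcd\{k:p_k>0\}=1$. Aperiodicity is assumed only where stated. For regularly varying functions and Karamata's theorem see~\cite{BGT}.

Throughout, $n\geq2$ and $r=1-1/n$. For a power series $f(w)=\sum_{k\geq0}f_kw^k$, let
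\[
\|f\|_r=\sum_{k\geq0}|f_k|r^k\;.
\]
This norm is submultiplicative, and $|f(w)|\leq\|f\|_r$ for $|w|\leq r$. For $|w|\leq1$ denote
\[
\phi(w)=\E w^\tau\;,\qquad\psi(w)=\E w^\sigma\;,\qquad\Theta(w)=\E|1-w^\tau|\;.
\]
Since $|1-x|^2\leq2\Re(1-x)$ for $|x|\leq1$,
\begin{equation}\label{eq:Theta}
\Theta(w)^2\leq\E|1-w^\tau|^2\leq2\Re(1-\phi(w))\;.
\end{equation}
If $c_k\geq0$ is non-increasing, then $r^n\geq\frac14$ and $\sum_{k\geq n}c_kr^k\leq nc_n$ give
\begin{equation}\label{eq:abel}
\frac14\sum_{k<n}c_k\leq\sum_{k\geq0}c_kr^k\leq2\sum_{k<n}c_k\;.
\end{equation}
In particular $Z(r)\asymp n\bar z_n$ and $1-\phi(r)=(1-r)Z(r)\asymp\bar z_n$.

Let $a_k=\P(X_k=0\mid X_0=0)-\P(X_k=0\mid X_0\sim\mu)$. By the renewal equation,
\[
a(w)=\sum_{k\geq0}a_kw^k=\frac{1-\psi(w)}{1-\phi(w)}\;,\qquad\text{so that}\qquad\Lambda(n)=\max_{|w|=r}|a(w)|\;.
\]

\begin{lemma}\label{lem:reduce}
With absolute constants,
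\[
\bar b(n)\asymp\bar z_n\|a\|_r\;,\qquad\sum_{k<n}|a_k|\asymp\|a\|_r\;,\qquad z_n\|a\|_r\lesssim b(n)\leq\bar b(n)\;.
\]
\end{lemma}

\begin{proof}
We have $X_k\in\{0,\ldots,k\}$ if and only if $\sigma\leq k$, and $\P(X_k=j)=\P(X_{k-j}=0)z_j$ for $0\leq j\leq k$. Therefore
\begin{equation}\label{eq:b}
b(k)=\sum_{j=0}^k|a_{k-j}|z_j+\P(\sigma>k)\;,\qquad\P(\sigma>k)=\sum_{j=0}^ka_{k-j}z_j\;.
\end{equation}
So $b(k)$ is within a factor of $2$ of $\sum_j|a_{k-j}|z_j$, and $\sum_kb(k)r^k\asymp\|a\|_rZ(r)$. Since $P$ is a contraction, $b$ is non-increasing. This gives $b(n)\leq\bar b(n)$ and, by~\eqref{eq:abel}, the first claim.

Summing~\eqref{eq:b} over $k<n$ gives $\bar b(n)\leq2\bar z_n\sum_{k<n}|a_k|$. Hence $\|a\|_r\lesssim\sum_{k<n}|a_k|\leq4\|a\|_r$. Finally, $b(n)\geq z_n\sum_{k\leq n}|a_k|$.
\end{proof}

\subsection{Lower bounds}

Since $\Lambda(n)\leq\|a\|_r$, Lemma~\ref{lem:reduce} gives:

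\begin{cor}\label{cor:lower}
With absolute constants, $\bar b(n)\gtrsim\bar z_n\Lambda(n)$ and $b(n)\gtrsim z_n\Lambda(n)$.
\end{cor}

These bounds can be attained. If $\tau$ has decreasing failure rate and $\mu=\delta_{-1}$, then $b(n)=2z_n$ by~\cite[Theorem~2.8 and Lemma~2.9]{CK}, while $\Lambda(n)\geq a_0=1$. They can also be off by a logarithm, even for regular tails. Consider the condition
\begin{equation}\label{eq:RV}
\text{$\tau$ is aperiodic and $z_n\asymp\rho(n)$, with $\rho$ regularly varying of index $-\alpha\in(-1,0)$.}
\end{equation}
It implies $\bar z_n\asymp z_n$ by Karamata's theorem.

\begin{prop}\label{prop:log}
Assume~\eqref{eq:RV}. Then there is $\mu$ with $\Lambda(n)\asymp1$ and $b(n)\gtrsim z_n\log n$.
\end{prop}

The proof is in Section~\ref{sec:sharp}.

\subsection{Upper bounds}

The next theorem shows that the loss is never more than a logarithm. It is proved in Section~\ref{sec:entropy}.

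\begin{thm}\label{thm:wiener}
Let $\phi$ and $\psi$ be the generating functions of arbitrary integer random variables $\tau\geq1$ and $\sigma\geq0$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:log} There is an absolute constant $C$ such that, for all $n\geq2$ and $r=1-1/n$,
\[
\Bigl\|\frac{1-\psi}{1-\phi}\Bigr\|_r\leq C\log n\,\max_{|w|=r}\Bigl|\frac{1-\psi(w)}{1-\phi(w)}\Bigr|\;.
\]
\item\label{it:nolog} Suppose that $\E\tau^\gamma<\infty$ for some $\gamma\in(0,1]$, and that $|1-\psi|\leq K|1-\phi|^\beta$ on the unit disc for some $K>0$ and $\beta\in(1,2]$. Then the coefficients of $(1-\psi)/(1-\phi)$ are absolutely summable.
\end{enumerate}
\end{thm}

Part~\ref{it:log}, Lemma~\ref{lem:reduce} and Corollary~\ref{cor:lower} together prove our main result for the model chain.

\begin{thm}\label{thm:main}
The bounds~\eqref{eq:main} hold for all $\tau$, $\mu$ and $n\geq2$, with absolute constants.
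\end{thm}

\begin{cor}\label{cor:exponent}
If $\E\tau=\infty$ and $\mu\neq\delta_0$, then
\[
\limsup_{n\to\infty}\frac{\log b(n)}{\log n}=\limsup_{n\to\infty}\frac{\log(\bar z_n\Lambda(n))}{\log n}\;.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that $b$ and $\bar b$ have the same exponent. We know that $b\leq\bar b$. Conversely, suppose that $b(n)\lesssim n^{-\gamma}$. Since $b(n)\geq a_0z_n$ with $a_0=\P(\sigma>0)>0$, the sequence $b$ is not summable. So $\gamma\leq1$, and $\bar b(n)\lesssim n^{-\gamma}\log n$.
\end{proof}

\begin{rmk}
In the situation of Theorem~\ref{thm:wiener}\ref{it:nolog} no logarithm is lost: $b(n)\lesssim\bar z_n$. By Lemma~\ref{lem:RV}, this includes a fixed time shift in the setting of~\cite[Theorem~2.10]{CK}.
\end{rmk}

\section{General Markov chains and Young towers}
\label{sec:general}

\subsection{Harris chains}

Let $Q$ be the transition operator of a null recurrent Harris chain $X_n$ in the sense of~\cite[Section~3.2]{CK}. Thus some set is almost surely visited infinitely often from every starting point, and on this set the transition kernel dominates a fixed positive multiple of a probability measure $\nu$. Nummelin's splitting~\cite{Num} provides regeneration times at which the chain restarts from $\nu$. Let $\tau$ and $\sigma$ be the first regeneration times when $X_0\sim\nu$ and $X_0\sim\mu$ respectively, and use them to define $\bar z_n$ and $\Lambda(n)$.

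\begin{cor}\label{cor:harris}
With an absolute constant, $\|Q^n\mu-Q^n\nu\|_{\TV}\lesssim\bar z_n\Lambda(n)\log n$.
\end{cor}

\begin{proof}
Let $\nu_j$ be the distribution of $X_j$ given $X_0\sim\nu$ and $\tau>j$. Decomposing at the last regeneration, as in~\cite[Lemma~3.6]{CK},
\[
Q^n\nu-Q^n\mu=\sum_{j=0}^na_{n-j}z_j\nu_j-\P(X_n\in\cdot\,,\ \sigma>n\mid X_0\sim\mu)\;.
\]
By~\eqref{eq:b}, the norm of this measure is at most $b(n)$ for the chain~\eqref{eq:chain} started at $-\sigma$.
\end{proof}

On a countable state space we get a quantitative Orey theorem that involves only one return time.

\begin{cor}\label{cor:orey}
Consider an irreducible, aperiodic and null recurrent chain on a countable set, and let $\tau$ be the return time to a state $o$. Then for all states $x,y$,
\[
\|Q^n\delta_x-Q^n\delta_y\|_{\TV}\leq C_{x,y}\,\bar z_n\Gamma(n)\log n\;.
\]
\end{cor}

\begin{proof}
We may take $y=o\neq x$. The proof of Corollary~\ref{cor:harris} applies with the visits to $o$ as regeneration times, so it is enough to show that $|1-\psi|\lesssim\Theta$ on the unit disc.

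For some $\ell$, the chain started at $o$ has positive probability to be at $x$ at time $\ell$ without having returned. So $\E|1-w^{\ell+\sigma}|\lesssim\Theta(w)$, and $|1-\psi(w)|\lesssim\Theta(w)+\ell|1-w|$. The set of $k$ with $|1-w^k|\lesssim\Theta(w)$ contains the support of $\tau$ and is closed under addition. By aperiodicity it contains two consecutive integers $k$ and $k+1$. Then $|1-w|\leq|1-w^{k+1}|+|1-w^k|\lesssim\Theta(w)$.
\end{proof}

\subsection{Young towers}
\label{sec:towers}

We work with expanding towers as in~\cite{Young}. Let $F$ be a measure preserving map of a probability space $(Y,m)$. Suppose that $Y$ has a finite or countable partition into at least two sets $e$ of positive measure, and that each $F\colon e\to Y$ is a measurable bijection, with inverse $y\mapsto y_e$. Fix $\vartheta\in(0,1)$ and let $\dist(y,y')=\vartheta^k$, where $k\geq0$ is the first time at which $F^ky$ and $F^ky'$ lie in different partition elements. Let $|v|_{\Lip}$ be the Lipschitz constant of a function $v$, and $\|v\|_{\Lip}=\sup|v|+|v|_{\Lip}$. We assume bounded distortion: the transfer operator of $F$ is
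\[
(Lv)(y)=\sum_eJ_e(y)v(y_e)\;,\qquad\text{with}\qquad|\log J_e|_{\Lip}\leq D\quad\text{for all }e\;.
\]
Invariance of $m$ is no restriction, because a reference measure with bounded distortion can be replaced by the equivalent invariant one~\cite{Young}. H\"older functions become Lipschitz on increasing $\vartheta$.

Let $\tau\colon Y\to\{1,2,\ldots\}$ be constant on partition elements. We define $z_n$, $\phi$, $\Theta$ and $\Gamma$ from the distribution of $\tau$ under $m$. The tower is $\Delta=\{(y,j):0\leq j<\tau(y)\}$, with the map that sends $(y,j)$ to $(y,j+1)$ if $j+1<\tau(y)$ and to $(Fy,0)$ otherwise. This map preserves the measure $m\times\text{counting}$, which is infinite when $\int\tau\,dm=\infty$. Let $\cL$ be its transfer operator. We view functions on $Y$ as functions on $\Delta$ supported on the base, and set
\[
d(n)=\sup_v\|\cL^nv\|_{L^1}\;,\qquad\bar d(n)=\sup_v\frac1n\sum_{k<n}\|\cL^kv\|_{L^1}\;.
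\]
The suprema are over real $v$ on $Y$ with $\int v\,dm=0$ and $\|v\|_{\Lip}\leq1$. When $v$ is the difference of two probability densities, $\|\cL^nv\|_{L^1}$ is the total variation distance between the corresponding measures at time $n$.

\begin{thm}\label{thm:tower}
For every $\tau$ and every $n\geq2$, we have $d(n)\leq\bar d(n)$ and
\[
c\,\bar z_n\Gamma(n)\leq\bar d(n)\leq C\,\bar z_n\Gamma(n)\log n\;.
\]
Here $C$ depends only on $D$ and $\vartheta$, and $c>0$ does not depend on $\tau$ or $n$.
\end{thm}

\begin{thm}\label{thm:sharp}
Assume~\eqref{eq:RV}. Then $d(n)\asymp z_n\log n$. Moreover, there is a single $v$ with $\|\cL^nv\|_{L^1}\asymp z_n\log n$ for all $n\geq2$.
\end{thm}

We prove these theorems in Sections~\ref{sec:regen} and~\ref{sec:sharp} respectively.

\begin{rmk}
If $F=f^\tau$ is induced from a map $f$, not necessarily by first returns, then $f$ is a factor of the tower through $(y,j)\mapsto f^j(y)$. So the upper bounds hold for every such nonuniformly expanding map, for Lipschitz densities on $Y$.
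\end{rmk}

\begin{rmk}
By~\eqref{eq:Theta} and $|1-\phi(w)|\geq1-\phi(|w|)$, we always have $1\leq\Gamma(n)\lesssim\bar z_n^{-1/2}$. So the upper bounds in Corollary~\ref{cor:orey} and Theorem~\ref{thm:tower} are never worse than $\bar z_n^{1/2}\log n$.
\end{rmk}

\subsection{An example}
\label{sec:example}

We construct two aperiodic null recurrent chains~\eqref{eq:chain} with $z_n/z_n'\to1$ such that, for $\mu=\delta_{-1}$,
\begin{equation}\label{eq:example}
b'(n)\lesssim n^{-1/2}\quad\text{for all }n\;,\qquad b(n)\gtrsim n^{-7/16}(\log n)^{-1/2}\quad\text{for infinitely many }n\;.
\end{equation}
For $j\geq0$ let $N_j=2^{4^j}$ and $\ell_j=2^{-j-1}N_j$. Let $I$ be a random index with $\P(I=j)=cN_j^{-1/2}$, and let $\mathcal E$ be an independent standard exponential variable. Set
\[
\tau'=\lceil N_I\mathcal E\rceil\;,\qquad\tau=\ell_I\lceil N_I\mathcal E/\ell_I\rceil\;.
\]
Both have infinite mean, and both are aperiodic since $\ell_0=1$. We have $z_n'=c\sum_jN_j^{-1/2}e^{-n/N_j}\lesssim n^{-1/2}$. To get $z_n$, one multiplies the $j$th term by a factor between $1$ and $\exp(2^{-j-1})$. Each fixed term is $o(z_n')$, so $z_n/z_n'\to1$. The sequence $z_n'$ is log-convex, so $\tau'$ has decreasing failure rate and $b'(n)=2z_n'$ by~\cite{CK}.

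Fix a large $j$, and let $N=N_j$ and $n=N_{j+1}=N^4$. Denote $m_-=\E[\tau;I<j]\asymp N^{1/8}$ and $m_+=\E[\tau;I=j]\asymp N^{1/2}$. Define $\theta\asymp2^j/N$ by $\theta(1+m_-/m_+)=2\pi/\ell_j$, and let
\[
\omega=\theta\tau\Bigl(\bone_{I<j}-\frac{m_-}{m_+}\bone_{I=j}\Bigr)\;.
\]
Then $e^{\mbi\theta\tau}=e^{\mbi\omega}$ on $\{I\leq j\}$, because $\ell_j$ divides $\tau$ on $\{I=j\}$. Also $\E\omega=0$ and $\E\omega^2\lesssim\theta^2(N^{3/8}+N^{-3/4}N^{3/2})$. Since $\P(I>j)$ and $1-\phi(r)$ are $O(N^{-2})$,
\[
|1-\phi(re^{\mbi\theta})|\leq\tfrac12\E\omega^2+2\P(I>j)+1-\phi(r)\lesssim\theta^2N^{3/4}\;.
\]
Hence $\Lambda(n)\gtrsim\theta^{-1}N^{-3/4}\asymp2^{-j}n^{1/16}$. As $z_n\gtrsim n^{-1/2}$ and $2^j\asymp(\log n)^{1/2}$, Corollary~\ref{cor:lower} gives~\eqref{eq:example}.

\section{Entropy}
\label{sec:entropy}

Here we prove Theorem~\ref{thm:wiener}, treating both parts together. Fix $n$, and suppose that
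\begin{equation}\label{eq:hyp}
|1-\psi(w)|\leq K|1-\phi(w)|^\beta\qquad\text{for }|w|=r\;,
\end{equation}
with $K>0$ and $\beta\in[1,2]$. For part~\ref{it:log}, we take $\beta=1$ and let $K$ be the maximum in the statement. (If this maximum is zero, there is nothing to prove.)

\subsection{Resolvents and almost invariance}

We identify a sequence on $\{0,1,\ldots\}$ with its generating function, so that products are convolutions and multiplication by $w^x$ is the shift by $x$. We write $f[x]$ for the coefficients of $f$, and $\|f\|=\sum_x|f[x]|$. We call $f$ a \emph{distribution} if its coefficients are non-negative and sum to $1$. Let
\[
\eps=1-\phi(r)\in(0,1]\;,\qquad A(w)=\phi(r)-\phi(rw)\;,\qquad B(w)=\psi(r)-\psi(rw)\;.
\]
For $\lambda,\kappa>0$ define the resolvents
\[
R_\lambda=\frac{\lambda}{\lambda+A}\;,\qquad S_\kappa=\frac{\kappa}{\kappa+B}\;.
\]
Expanding in geometric series shows that these are distributions. More precisely, $R_\lambda$ is the law of a sum of independent steps with law $\phi(rw)/\phi(r)$, where the number of steps is geometric with mean $\phi(r)/\lambda$.

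By~\eqref{eq:hyp}, $1-\psi(r)\leq K\eps^\beta$. So on the unit circle,
\begin{equation}\label{eq:AB}
\Re A\geq0\;,\qquad\Re B\geq0\;,\qquad|B|\leq2K(|A|+\eps)^\beta\;.
\end{equation}
Since $\|1/(\eps+A)\|=1/\eps$, we also have
\begin{equation}\label{eq:target}
\Bigl\|\frac{1-\psi}{1-\phi}\Bigr\|_r=\Bigl\|\frac{1-\psi(r)+B}{\eps+A}\Bigr\|\leq K+\Bigl\|\frac{B}{\eps+A}\Bigr\|\;.
\end{equation}

For a distribution $f$, let $H(f)=-\sum_xf[x]\log f[x]$ be its entropy. For $\gamma\in(0,1]$, let $M_\gamma=\E[\tau^\gamma r^\tau]$. From $kr^k\leq1+r+\cdots+r^{k-1}=n(1-r^k)$ we get
\begin{equation}\label{eq:M1}
M_1\leq n\eps\;.
\end{equation}

\begin{lemma}\label{lem:product}
Let $g=R_{\lambda_1}\cdots R_{\lambda_k}$ and $t=\sum_i\lambda_i^{-1}$. Then for every $\gamma\in(0,1]$,
\[
H(g)\leq1+\frac2\gamma\log(1+tM_\gamma)\qquad\text{and}\qquad\Bigl\|\frac{1-g}{\eps+A}\Bigr\|\leq2t\;.
\]
\end{lemma}

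\begin{proof}
Since $x\mapsto x^\gamma$ is subadditive, the description of $R_\lambda$ as a random sum gives $\sum_xx^\gamma g[x]\leq tM_\gamma$. Gibbs' inequality, applied with the weights $6\pi^{-2}(1+x)^{-2}$, gives
\[
H(g)\leq1+2\sum_xg[x]\log(1+x)\leq1+\frac2\gamma\sum_xg[x]\log(1+x^\gamma)\;.
\]
The first bound follows by Jensen's inequality.

For the second, write $1-g=\sum_iR_{\lambda_1}\cdots R_{\lambda_{i-1}}(1-R_{\lambda_i})$, and note that $(1-R_\lambda)/(\eps+A)=\lambda^{-1}R_\lambda(1-R_\eps)$ has norm at most $2/\lambda$.
\end{proof}

The next lemma turns information on the unit circle into an estimate in total variation. Let $\eta=2^{-11}$.

\begin{lemma}\label{lem:invariance}
Suppose that $|B|\leq\eta\kappa$ at all points of the unit circle where $|A|<\lambda$. If $f$ is a distribution with $H(R_\lambda f)\leq H(f)+\eta<\infty$, then $\|(1-S_\kappa)f\|\leq\frac18$.
\end{lemma}

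\begin{proof}
Write $R=R_\lambda$ and $S=S_\kappa$. Let $h$ and $\tilde h$ be the coefficientwise square roots of $f$ and $Rf$. They are unit vectors in $\ell^2$, so $d\chi=|h(e^{\mbi\theta})|^2\,d\theta/2\pi$ is a probability measure on the unit circle.

The distribution $Rf$ is a mixture of the shifts $w^xf$, all of which have entropy $H(f)$. Relative entropy $D_{\mathrm{KL}}$ dominates the squared $\ell^2$ distance between square roots. Hence
\[
\eta\geq H(Rf)-H(f)=\sum_xR[x]\,D_{\mathrm{KL}}(w^xf\,\|\,Rf)\geq\sum_xR[x]\,\|w^xh-\tilde h\|_{\ell^2}^2\;.
\]
The last sum does not increase when $\tilde h$ is replaced by the mean $Rh=\sum_xR[x]w^xh$. By Parseval's identity,
\[
\eta\geq1-\|Rh\|_{\ell^2}^2=\int(1-|R|^2)\,d\chi\;.
\]
Since $\Re A\geq0$, we have $|R|^2\leq\lambda^2/(\lambda^2+|A|^2)$. It follows that $\chi(|A|\geq\lambda)\leq2\eta$.

Since $\Re B\geq0$, we have $|1-S|=|B|/|\kappa+B|\leq\min\{1,|B|/\kappa\}$. This is at most $\eta$ where $|A|<\lambda$, so $\int|1-S|\,d\chi\leq3\eta$. By Parseval's identity again,
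\[
\sum_xS[x]\,\|h-w^xh\|_{\ell^2}^2=2\int\Re(1-S)\,d\chi\leq6\eta\;.
\]
The Cauchy--Schwarz inequality gives $\|f-w^xf\|\leq2\|h-w^xh\|_{\ell^2}$, and then
\[
\|(1-S)f\|\leq\sum_xS[x]\,\|f-w^xf\|\leq2\sqrt{6\eta}\leq\tfrac18\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wiener}}

Let $J\geq0$ be the integer with $\eps\leq2^{-J}<2\eps$. For $j\geq-1$, set
\[
\lambda_j=2^{-j}\;,\qquad\kappa_j=8\eta^{-1}K2^{-\beta j}\;.
\]
If $0\leq j\leq J$, then by~\eqref{eq:AB}, $|B|\leq2K(2\lambda_j)^\beta\leq\eta\kappa_j$ at all points of the unit circle where $|A|<\lambda_j$.

On each scale we convolve with the resolvent until the entropy stops growing. Let $g_{-1}=1$. For $j=0,\ldots,J$, let $g_j=R_{\lambda_j}^{k_j}g_{j-1}$, where $k_j\geq0$ is the smallest integer for which
\[
H(R_{\lambda_j}g_j)\leq H(g_j)+\eta\;.
\]
Such an integer exists, because $H(R_{\lambda_j}^kg_{j-1})=O(\log k)$ by Lemma~\ref{lem:product}. By Lemma~\ref{lem:invariance},
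\begin{equation}\label{eq:eighth}
\|(1-S_{\kappa_j})g_j\|\leq\tfrac18\;.
\end{equation}
Denote $N_j=\sum_{i\leq j}k_i$ and $t_j=\sum_{i\leq j}2^ik_i\leq2^jN_j$. Each of the $N_j$ factors of $g_j$ has raised the entropy by more than $\eta$. So Lemma~\ref{lem:product} gives, for every $\gamma\in(0,1]$,
\begin{equation}\label{eq:budget}
\eta N_j\leq1+\frac2\gamma\log(1+2^jN_jM_\gamma)\;.
\end{equation}

The bound~\eqref{eq:eighth} leaves an error of constant size. We reduce it by multiplying the distributions from all scales. Let $G_{-1}=1$ and $G_j=g_0g_1\cdots g_j$. We claim that
\begin{equation}\label{eq:smooth}
\|BG_j\|\leq4\kappa_j\qquad\text{for }-1\leq j\leq J\;.
\end{equation}
The coefficients $B[x]$ with $x\geq1$ are non-positive and sum to $-B(0)$. So by~\eqref{eq:AB} and $|A|\leq2$,
\[
\|B\|=2B(0)\leq2\max_{|w|=1}|B(w)|\leq36K\leq4\kappa_{-1}\;,
\]
which is the case $j=-1$. For $j\geq0$, the identity $BS_\kappa=\kappa(1-S_\kappa)$ gives
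\[
BG_j=\kappa_j(1-S_{\kappa_j})G_j+(1-S_{\kappa_j})g_j\cdot BG_{j-1}\;.
\]
By~\eqref{eq:eighth}, $\|BG_j\|\leq2\kappa_j+\frac18\|BG_{j-1}\|$. Since $\kappa_{j-1}\leq4\kappa_j$, the claim follows by induction.

Now multiply the telescoping identity $1=G_J+\sum_{j=0}^JG_{j-1}(1-g_j)$ by $B/(\eps+A)$. Using~\eqref{eq:smooth} and Lemma~\ref{lem:product},
\[
\Bigl\|\frac B{\eps+A}\Bigr\|
\leq\frac{\|BG_J\|}\eps+\sum_{j=0}^J\|BG_{j-1}\|\,\Bigl\|\frac{1-g_j}{\eps+A}\Bigr\|
\leq\frac{4\kappa_J}\eps+8\sum_{j=0}^J\kappa_{j-1}t_j\;.
\]
We substitute the definitions of $\kappa_j$ and $t_j$ and exchange the order of summation. Together with~\eqref{eq:target}, this gives, with an absolute constant,
\begin{equation}\label{eq:final}
\Bigl\|\frac{1-\psi}{1-\phi}\Bigr\|_r\lesssim K\Bigl(1+\sum_{i=0}^J2^{-(\beta-1)i}k_i\Bigr)\;.
\end{equation}

For part~\ref{it:log}, the sum in~\eqref{eq:final} equals $N_J$. By~\eqref{eq:M1}, $2^JM_1\leq n$. So~\eqref{eq:budget} with $\gamma=1$ gives $\eta N_J\leq1+2\log n+2\log(1+N_J)$, and therefore $N_J\lesssim\log n$.

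For part~\ref{it:nolog}, we have $M_\gamma\leq\E\tau^\gamma$. So~\eqref{eq:budget} gives $k_j\leq N_j\lesssim j+1$, with a constant independent of $n$. Then~\eqref{eq:final} is bounded uniformly in $n$, and we let $n\to\infty$. This proves Theorem~\ref{thm:wiener}.

\section{Regeneration on towers}
\label{sec:regen}

Here we prove Theorem~\ref{thm:tower}. Since $\cL$ is a contraction of $L^1$, the sequence $\|\cL^kv\|_{L^1}$ is non-increasing. In particular $d(n)\leq\bar d(n)$.

Let $T_kv$ be the restriction of $\cL^kv$ to the base, and let $L_wv=L(w^\tau v)$. Recall that $L1=1$, so $L_w$ has norm at most $|w|$ on bounded functions. Counting returns to the base gives the operator renewal equation
\[
T(w)=\sum_{k\geq0}w^kT_k=\sum_{i\geq0}L_w^i=(1-L_w)^{-1}\;,\qquad|w|<1\;.
\]
On level $j$ of the tower, $\cL^kv$ equals $T_{k-j}v$ if $j\leq k$, and vanishes otherwise. So
\begin{equation}\label{eq:levels}
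\|\cL^kv\|_{L^1}=\sum_{j=0}^k\int_{\tau>j}|T_{k-j}v|\,dm\;.
\end{equation}
Write $Tv(y)$ for the power series $w\mapsto(T(w)v)(y)$. By~\eqref{eq:levels},
\[
\sum_kr^k\|\cL^kv\|_{L^1}=\sum_jr^j\int_{\tau>j}\|Tv(y)\|_r\,dm(y)\;.
\]
With~\eqref{eq:abel}, this shows that for every bounded real or complex $v$,
\begin{equation}\label{eq:sandwich}
\bar z_n\inf_y\|Tv(y)\|_r\lesssim\frac1n\sum_{k<n}\|\cL^kv\|_{L^1}\lesssim\bar z_n\sup_y\|Tv(y)\|_r\;.
\end{equation}

We call a bounded function on $Y$ a \emph{step function} if it is constant on partition elements. Since $\int J_e\,dm=m(e)$, bounded distortion gives, for every step function $s$,
\begin{equation}\label{eq:step}
\|s\|_{\Lip}\leq3\sup|s|\;,\qquad\|Ls\|_{\Lip}\lesssim\int|s|\,dm\;,\qquad e^{-D}\int|s|\,dm\leq L|s|\leq e^D\int|s|\,dm\;.
\end{equation}

\subsection{Proof of the upper bound}

In this subsection, constants depend only on $D$ and $\vartheta$. Let $D'=(D+1)/(1-\vartheta)$ and $\xi=e^{-D'}/D'$. Let $\cC$ be the set of positive probability densities $v$ on $Y$ with $|\log v|_{\Lip}\leq D'$. Every $v\in\cC$ satisfies $e^{-D'}\leq v\leq e^{D'}$. The following splitting is standard, see~\cite{KKM}.

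\begin{lemma}\label{lem:split}
For every $v\in\cC$ and every partition element $e$, there is $v^e\in\cC$ such that
\[
L(\bone_ev)=\bigl(\xi+(1-\xi)v^e\bigr)\int_ev\,dm\;.
\]
\end{lemma}

\begin{proof}
The probability density $u=L(\bone_ev)/\int_ev\,dm$ has $|\log u|_{\Lip}\leq D+\vartheta D'=D'-1$, and so $u\geq e^{-D'}>\xi$. On $[-D',\infty)$, the derivative of $x\mapsto\log(e^x-\xi)$ is at most $(1-\xi e^{D'})^{-1}=D'/(D'-1)$. Hence $v^e=(u-\xi)/(1-\xi)$ belongs to $\cC$.
\end{proof}

Given $v\in\cC$, define random densities $V_i\in\cC$ and random times $\tau_i$ as follows. Start with $V_0=v$ and $\tau_0=0$. At step $i$, choose a partition element $e$ with probability $\int_eV_i\,dm$, and set $V_{i+1}=V_i^e$ and $\tau_{i+1}=\tau_i+\tau(e)$. Let
\[
\psi_v(w)=\sum_{i\geq1}\xi(1-\xi)^{i-1}\E w^{\tau_i}\;,\qquad h_v(w)=\sum_{i\geq0}(1-\xi)^i\,\E[w^{\tau_i}V_i]\;.
\]
Then $\psi_v$ is the generating function of a positive integer random variable, the regeneration time. The coefficients of $h_v$ are non-negative functions on $Y$, and their sum is at most $e^{D'}/\xi$ at every point. We write $\psi_1$ and $h_1$ when $v=1$.

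By Lemma~\ref{lem:split}, $L_w\E[w^{\tau_i}V_i]=\E[w^{\tau_{i+1}}(\xi+(1-\xi)V_{i+1})]$. Summing over $i$ with weights $(1-\xi)^i$,
\begin{equation}\label{eq:cycle}
(1-L_w)h_v(w)=v-\psi_v(w)\;.
\end{equation}

\begin{lemma}\label{lem:compare}
On the unit disc, $|1-\psi_v|\lesssim\Theta$ for all $v\in\cC$, and $|1-\psi_1|\gtrsim|1-\phi|$.
\end{lemma}

\begin{proof}
Integrating~\eqref{eq:cycle},
\begin{equation}\label{eq:wald}
1-\psi_v(w)=\int(1-w^\tau)h_v(w)\,dm\;,
\end{equation}
which gives the first bound.

Now let $v=1$. From $L\E V_i=\xi+(1-\xi)\E V_{i+1}$ and $L1=1$, we get $\E V_i=1$ for all $i$. Hence $h_1(1)=1/\xi$. We also have $\E|1-w^{\tau_i}|\leq\sum_{l<i}\E|1-w^{\tau_{l+1}-\tau_l}|\leq ie^{D'}\Theta(w)$, so $|h_1(w)-1/\xi|\lesssim\Theta(w)$ everywhere on $Y$. By~\eqref{eq:wald} and~\eqref{eq:Theta},
\[
\bigl|\xi(1-\psi_1)-(1-\phi)\bigr|\lesssim\Theta^2\leq2\Re(1-\phi)\;.
\]
Since $\tau_1$ is distributed as $\tau$, keeping only the term $i=1$ in $\Re(1-\psi_1)$ gives $\xi\Re(1-\phi)\leq\Re(1-\psi_1)\leq|1-\psi_1|$. The second bound follows.
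\end{proof}

Applying $T(w)$ to~\eqref{eq:cycle}, first for $v=1$ and then for general $v\in\cC$, we find
\[
T(w)(v-1)=h_v(w)-\frac{1-\psi_v(w)}{1-\psi_1(w)}\,h_1(w)\;.
\]
By Lemma~\ref{lem:compare}, the quotient is $O(\Gamma(n))$ on $|w|=r$. By Theorem~\ref{thm:wiener}\ref{it:log}, its norm $\|\cdot\|_r$ is $O(\Gamma(n)\log n)$. Since $\Gamma\geq1$,
\[
\sup_y\|T(v-1)(y)\|_r\lesssim\Gamma(n)\log n\;.
\]
If $u$ is real with $\int u\,dm=0$ and $\|u\|_{\Lip}\leq1$, then $1+u/2\in\cC$. So the upper bound in Theorem~\ref{thm:tower} follows from~\eqref{eq:sandwich}.

\subsection{Proof of the lower bound}

Let $w$, with $|w|=r$, attain the maximum in the definition of $\Gamma(n)$. Define a constant $\lambda$, a step function $s$ and a function $v$ by
\[
\lambda=\frac{\Theta(w)}{1-\phi(w)}\;,\qquad s=\frac{|1-w^\tau|}{1-w^\tau}\;,\qquad v=(1-L_w)(\lambda-s)\;.
\]
Then $|\lambda|=\Gamma(n)$, $|s|=1$ and $\int v\,dm=\int(1-w^\tau)(\lambda-s)\,dm=0$. Writing $v=\lambda L(1-w^\tau)-s+L(w^\tau s)$, and using~\eqref{eq:step} and~\eqref{eq:Theta},
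\[
\|v\|_{\Lip}\lesssim\frac{\Theta(w)^2}{|1-\phi(w)|}+1\leq3\;.
\]
On the other hand, $T(w)v=\lambda-s$, so $\|Tv(y)\|_r\geq\Gamma(n)-1$ for all $y$. We apply~\eqref{eq:sandwich} and pass to the real or imaginary part of $v$ to get $\bar d(n)\gtrsim\bar z_n(\Gamma(n)-1)$.

Next fix a partition element $e$ and take $v=\bone_e-m(e)$. Then $\|Tv(y)\|_r\geq|v(y)|\geq\min\{m(e),1-m(e)\}$, so $\bar d(n)\gtrsim\bar z_n$. Adding the two bounds completes the proof of Theorem~\ref{thm:tower}.

\section{Sharp rates}
\label{sec:sharp}

Here we assume~\eqref{eq:RV} and prove Proposition~\ref{prop:log} and Theorem~\ref{thm:sharp}. The first lemma extends~\cite[Lemma~6.9]{CK} from the circle to the disc, by the same argument.

\begin{lemma}\label{lem:RV}
For $w$ in the unit disc close to $1$, we have $\Theta(w)\asymp|1-\phi(w)|\asymp\rho(1/|1-w|)$. Moreover, $\Gamma(n)\asymp1$.
\end{lemma}

\begin{proof}
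Let $x=1/|1-w|$ be large. By Karamata's theorem,
\[
|1-\phi(w)|\leq\Theta(w)\leq\E\min\{2,\tau/x\}\lesssim\rho(x)\;.
\]
If $k\leq x/2$, then $|w^i-1|\leq\frac12$ for all $i<k$, so $|1-w^k|=|1-w|\,|\sum_{i<k}w^i|\geq k/(2x)$. By~\eqref{eq:RV}, there is $c>0$ with $\P(cx<\tau\leq x/2)\geq\rho(x)$ for all large $x$. So~\eqref{eq:Theta} gives $2|1-\phi(w)|\geq\E|1-w^\tau|^2\gtrsim\rho(x)$.

By aperiodicity, $|1-\phi|$ is bounded below outside any neighbourhood of $1$. Hence $\Gamma$ is bounded.
\end{proof}

\begin{lemma}\label{lem:blocks}
For every $\delta>0$ there are an integer $M\geq2$ and a function $s=s(\tau)\in\{0,1\}$ such that, with $r_i=1-M^{-2i}$ and for all large $i$, the ratio
\[
\frac{\E[s\,(1-r_i^\tau)]}{\E[1-r_i^\tau]}
\]
is at least $1-\delta$ when $i$ is even, and at most $\delta$ when $i$ is odd.
\end{lemma}

\begin{proof}
Let $x=M^{2i}$ and $U_i=[x/M,xM)$. These intervals are disjoint. For $i$ large depending on $M$, and with constants independent of $M$,
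\[
\E[1-r_i^\tau;\ \tau\notin U_i]\leq x^{-1}\E\min\{\tau,x/M\}+\P(\tau\geq xM)\lesssim(M^{\alpha-1}+M^{-\alpha})\rho(x)\;.
\]
By Lemma~\ref{lem:RV}, $\E[1-r_i^\tau]\gtrsim\rho(x)$. Take $M$ large, and let $s=1$ exactly when $\tau\in U_i$ for some even $i$.
\end{proof}

Oscillation along the radius forces a power series to have a large norm: for any $f$ and $I\geq1$,
\begin{equation}\label{eq:radial}
\sum_{1\leq i<I}|f(r_{i+1})-f(r_i)|\leq\sum_k|f_k|\sum_{1\leq i<I}(r_{i+1}^k-r_i^k)\leq\|f\|_{r_I}\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Take $s$ from Lemma~\ref{lem:blocks} with $\delta=\frac14$, and let $\mu$ be the distribution of $-s(\tau)\tau$. Then $a(w)=\E[s\,(1-w^\tau)]/\E[1-w^\tau]$. So $0<a_0\leq\Lambda(n)\leq\Gamma(n)\lesssim1$. For large $i$ we have $|a(r_{i+1})-a(r_i)|\geq\frac12$, so $\|a\|_r\gtrsim\log n$ by~\eqref{eq:radial}. Lemma~\ref{lem:reduce} gives $b(n)\gtrsim z_n\log n$.
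\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Theorem~\ref{thm:tower}, Lemma~\ref{lem:RV} and $\bar z_n\asymp z_n$.

For the lower bound, take $s$ from Lemma~\ref{lem:blocks} with $\delta=e^{-2D}/4$, viewed as a step function on $Y$. Let $v=s-Ls$. It has zero mean, and it is Lipschitz by~\eqref{eq:step}. For $t\in(0,1)$ we have $v=(1-L_t)s-L(s(1-t^\tau))$, so
\[
T(t)v=s-\zeta(t)\;,\qquad\text{where}\qquad\zeta(t)=T(t)L\bigl(s\,(1-t^\tau)\bigr)\;.
\]
The operator $T(t)$ is positive, and $T(t)L(1-t^\tau)=T(t)(1-L_t)1=1$. So the last part of~\eqref{eq:step} gives, everywhere on $Y$,
\[
\zeta(t)\leq e^{2D}\,\frac{\E[s\,(1-t^\tau)]}{\E[1-t^\tau]}\;,\qquad
1-\zeta(t)\leq e^{2D}\,\frac{\E[(1-s)(1-t^\tau)]}{\E[1-t^\tau]}\;.
\]
Thus $\zeta(r_i)\leq\frac14$ for large odd $i$, and $\zeta(r_i)\geq\frac34$ for large even $i$.

Let $n$ be large, and let $I$ be the largest integer with $M^{2I}\leq\sqrt n$. By~\eqref{eq:radial}, $\|Tv(y)\|_{r_I}\gtrsim\log n$ for all $y$. The terms with $k>n$ contribute $O(1)$ to this norm. Indeed, $|T_kv|\leq\sup|v|$ almost everywhere because the measure on the tower is invariant, and $\sum_{k>n}r_I^k\leq\sqrt n\,e^{-\sqrt n}$. Hence $\sum_{k\leq n}|T_kv|\gtrsim\log n$ almost everywhere, and by~\eqref{eq:levels},
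\[
\|\cL^nv\|_{L^1}\geq\int_{\tau>n}\sum_{k\leq n}|T_kv|\,dm\gtrsim z_n\log n\;.
\]
The left-hand side is non-increasing in $n$, so the bound extends to all $n\geq2$.
\end{proof}

\end{document}
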